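\documentclass[reqno,12pt]{amsart}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ipi}{\operatorname{I}_\pi}
\newcommand{\Bpi}{\operatorname{B}_\pi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[The range of Cossey's bound]{Lifts of partial characters and the range of Cossey's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite $\pi$-separable group and let $\varphi$ be an irreducible $\pi$-partial character with vertex $Q$. We show that $\varphi$ has at most $|Q:Q'|$ lifts if $|Q|$ is odd or if $\pi$ contains neither $3$ nor $5$. For a Brauer character of an arbitrary finite group, the number of lifts is at most $|Q|$, and for no prime is it bounded in terms of $|Q:Q'|$.
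\end{abstract}

\maketitle

\section{Introduction}
Let $\pi$ be a set of primes and let $G$ be a finite $\pi$-separable group. Write $\chi^0$ for the restriction of a character $\chi$ to the $\pi$-elements, and $\Ipi(G)$ for Isaacs' set of irreducible $\pi$-partial characters. The \emph{lifts} of $\varphi\in\Ipi(G)$ form the set
\[
 L_\varphi=\{\chi\in\Irr(G):\chi^0=\varphi\}.
\]
A \emph{vertex} of $\varphi$ is a Hall $\pi'$-subgroup of a subgroup from which $\varphi$ is induced by a partial character of $\pi$-degree. Vertices exist and are conjugate \cite{IN}. When $\pi=p'$, we have $\Ipi(G)=\IBr_p(G)$, and these are the Green vertices. In that setting Cossey \cite{Cossey} conjectured that
\begin{equation}\label{eq:cossey}
 |L_\varphi|\le |Q:Q'|
\end{equation}
for a vertex $Q$ of $\varphi$, and proved this for groups of odd order. For odd $p$, the inequality was established for normal $Q$ in \cite{CLN}, for abelian $Q$ in \cite{CL}, and in general by Yang \cite{Yang}. When $2\notin\pi$, it is known that at most $|Q:Q'|$ lifts have a linear Navarro vertex \cite{JW,ZCJW}.

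We extend Yang's theorem from a single odd prime to sets of primes. Theorem~\ref{thm:main} states that \eqref{eq:cossey} holds in every $\pi$-separable group, provided that
\[
 |Q|\text{ is odd}\qquad\text{or}\qquad \pi\cap\{3,5\}=\varnothing.
\]
This covers every set $\pi$ whose least element is not $3$ or $5$. We do not settle the remaining case, which includes the general conjecture for $p=2$.

The count is tied to a question of Lewis. For $Q\le H\le G$, let $I_\varphi(H\mid Q)$ be the set of $\eta\in\Ipi(H)$ that have vertex $Q$ and induce $\varphi$. The inequality
\begin{equation}\label{eq:lewis}
 |I_\varphi(H\mid Q)|\le |N_G(Q):N_H(Q)|
\end{equation}
is known for $2\notin\pi$ \cite{Lewis,JW}, for $|G|$ odd \cite{Lewis}, for $|\pi|=1$ \cite{ZCJW}, and for $\pi=p'$ \cite{Yang}. We prove it for all $\pi$ (Corollary~\ref{cor:lewis}).

Yang's proof uses multiplicity modules in characteristic $p$. If several primes divide $|Q|$, no single characteristic detects $Q$. We instead remove one normal $p$-subgroup of $Q$ at a time by a Brauer quotient, in the manner of the Dade--Glauberman--Nagao correspondence, and change the prime between steps. The statement that survives this process is an inequality for families of inducing subgroups (Theorem~\ref{thm:packing}).

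Finally, we ask what is left of \eqref{eq:cossey} for Brauer characters when $G$ is not $p$-solvable. Theorem~\ref{thm:general} gives $|L_\varphi|\le|Q|$ in every finite group and describes the case of equality. Thus \eqref{eq:cossey} always holds for abelian vertices. On the other hand, Theorem~\ref{thm:unitary} provides, for every prime $p$, examples with $|Q|$ arbitrarily large and
\[
 |Q:Q'|\le p^2,\qquad |L_\varphi|\ge \frac{|Q|}{2\,p!}.
\]
So $p$-solvability cannot be dropped from Yang's theorem for any prime.

\section{Inducing pairs and projections}
In Sections 2--4, all groups carrying partial characters are finite and $\pi$-separable. We use the following facts from \cite{Isaacs}.
\begin{itemize}
\item Restriction is a bijection $\Bpi(G)\to\Ipi(G)$. It matches the $\pi$-special characters with the partial characters of $\pi$-degree.
\item The values of a $\pi$-special character lie in the field $\mathbb Q_\pi$ generated by the roots of unity of $\pi$-order. If $2\in\pi$, every lift with values in $\mathbb Q_\pi$ belongs to $\Bpi(G)$ \cite[Theorem~5.2]{Isaacs}.
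\item The characters $\Phi_\varphi=\sum_\chi d_{\chi\varphi}\chi$ vanish off the $\pi$-elements and form the basis dual to $\Ipi(G)$. Moreover $\Phi_\varphi(1)=|G|_{\pi'}\varphi(1)_\pi$. If $\varphi$ has $\pi$-degree and $H$ is a Hall $\pi$-subgroup, then $\varphi_H$ is irreducible and $\Phi_\varphi=(\varphi_H)^G$.
\item Clifford's theorem and the Clifford correspondence hold for partial characters, and $\Ipi(G)=\Ipi(G/K)$ for every normal $\pi'$-subgroup $K$.
\item Every irreducible character is induced from a product of a $\pi$-special and a $\pi'$-special character of some subgroup.
\end{itemize}

We say that $\theta\in\Irr(N)$ has \emph{defect zero} if $\theta(1)_{\pi'}=|N|_{\pi'}$. This holds exactly when $\theta$ vanishes off the $\pi$-elements.

\begin{lemma}\label{lem:dz}
Let $N\trianglelefteq X$, and let $\theta\in\Irr(N)$ have defect zero.
\begin{enumerate}
\item The partial character $\theta^0$ is irreducible, and $\theta$ is the only irreducible character of $N$ whose restriction involves $\theta^0$.
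\item If $\psi\in\Ipi(X)$ and $\psi_N=\theta^0$, then $\psi\beta$ is irreducible for every $\beta\in\Ipi(X/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\theta$ vanishes off the $\pi$-elements, $\theta=\sum_\eta[\theta,\hat\eta]\Phi_\eta$, where $\hat\eta$ is a lift of $\eta\in\Ipi(N)$. Hence $\theta=\hat\eta=\Phi_\eta$ for some $\eta$, which is (1).

By (1), a lift $\hat\psi$ of $\psi$ extends $\theta$, and the lifts of the irreducible constituents of $\psi\beta$ lie over $\theta$. By Gallagher's theorem, these constituents have the form $\psi\beta_j$ for partial characters $\beta_j$ of $X/N$. Let $xN$ be a $\pi$-element of $X/N$. As $\hat\psi_N$ is irreducible, $\hat\psi(y)\ne0$ for some $y\in xN$. The restriction of $\hat\psi$ to $N\langle x\rangle$ has defect zero, so $y$ is a $\pi$-element. We may therefore cancel $\psi$ from $\psi\beta=\sum_j\psi\beta_j$. Since $\beta$ is irreducible, the sum has one term.
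\end{proof}

For the rest of this section, assume that $2\in\pi$ and fix $\varphi\in\Ipi(G)$. An \emph{inducing pair} is a pair $(W,\mu)$, where $W\le G$, the character $\mu\in\Ipi(W)$ has $\pi$-degree, and $\mu^G=\varphi$. We say that $(W_1,\mu_1)$ is \emph{linked} to $(W_2,\mu_2)$ if $\mu_1$ is a constituent of $((\mu_2)_{W_1\cap W_2})^{W_1}$.

Let $F$ be $\mathbb C$ or $\overline{\mathbb F}_p$ with $p\notin\pi$. In the second case $G$ is $p$-solvable, by the odd order theorem. Thus, by the Fong--Swan theorem, every $FG$-module affords a partial character. Suppose that $M$ affords $\varphi$. A \emph{projection} for $(W,\mu)$ is an idempotent $e\in\End_F(M)$ commuting with $W$ such that $eM$ affords $\mu$ and the conjugates $e^g$, for $Wg\in W\backslash G$, are pairwise orthogonal with sum $1$.

Let $\chi_0\in\Bpi(G)$ lift $\varphi$. If $(W,\mu)$ is an inducing pair and $\gamma$ is the $\pi$-special lift of $\mu$, then $\gamma^G$ lifts $\varphi$ and has values in $\mathbb Q_\pi$. Hence $\gamma^G=\chi_0$. So the complex module affording $\chi_0$ admits a projection for \emph{every} inducing pair, and so does its reduction modulo any $p\notin\pi$.

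\begin{lemma}\label{lem:linked}
Let $M$ afford $\varphi$, and let $e_1,e_2$ be projections for the inducing pairs $(W_1,\mu_1)$ and $(W_2,\mu_2)$. The following are equivalent:
\begin{enumerate}
\item $e_2e_1\ne0$;
\item $\Hom_{F[W_1\cap W_2]}(e_1M,e_2M)\ne0$;
\item $(W_1,\mu_1)$ is linked to $(W_2,\mu_2)$.
\end{enumerate}
In particular, being linked is a symmetric relation.
\end{lemma}

\begin{proof}
Restricting $e_2$ to $e_1M$ shows that (1) implies (2). If (2) holds, Frobenius reciprocity embeds the simple module $e_1M$ in the module induced to $W_1$ from the restriction of $e_2M$. This gives (3).

Let $H$ be a Hall $\pi$-subgroup of $W_1$ and put $\alpha=(\mu_1)_H$. Then $\alpha^G$ is a sum of characters $\Phi_\eta$, in which $\Phi_\varphi$ occurs $[\alpha,\varphi_H]\ge1$ times. Since $\alpha^G(1)=\Phi_\varphi(1)$, we get $[\alpha,\varphi_H]=1$. So $\mu_1$ occurs exactly once in $\varphi_{W_1}$. By Mackey's formula, there is exactly one double coset $W_2gW_1$ such that $(W_1,\mu_1)$ is linked to $(W_2^g,\mu_2^g)$.

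Now assume (3). The conjugates of $e_2$ sum to $1$, so $e_2^ge_1\ne0$ for some $g$. As (1) implies (3), we have $g\in W_2W_1$, and hence $e_2e_1\ne0$. Symmetry follows from (2), applied to the complex module affording $\chi_0$.
\end{proof}

\section{The inducing bound}

\begin{theorem}\label{thm:packing}
Assume that $2\in\pi$, and let $\varphi\in\Ipi(G)$ have vertex $Q$. Let $(W_i,\mu_i)$, $1\le i\le n$, be inducing pairs, no two of them linked, such that $Q$ is a Hall $\pi'$-subgroup of each $W_i$. Then
\[
 \sum_{i=1}^n\frac1{|N_G(Q):N_{W_i}(Q)|}\le1.
\]
\end{theorem}

\begin{proof}
We use induction on $|Q|$. Let $\chi_0\in\Bpi(G)$ lift $\varphi$. If $Q=1$, take projections on the complex module affording $\chi_0$. They are pairwise orthogonal by Lemma~\ref{lem:linked} and have ranks $\varphi(1)/|G:W_i|$, so the inequality holds. Suppose now that $Q>1$.

\smallskip
\emph{Step 1: a normal $p$-subgroup of $Q$.}
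Choose $N\trianglelefteq G$ maximal such that the irreducible constituents of $(\chi_0)_N$ have defect zero. Since $\varphi(1)_{\pi'}=|G|_{\pi'}/|Q|$, we have $N<G$. Let $K/N$ be a chief factor of $G$. By the maximality of $N$, it is not a $\pi$-group. So it has odd order and is a $p$-group for some $p\notin\pi$. Put
\[
 P=Q\cap K,\qquad C=C_N(P),\qquad k=\overline{\mathbb F}_p,
\]
and let $M$ be the simple $kG$-module obtained by reducing $\chi_0$. Note that $N_G(Q)\le N_G(P)$.

Let $\theta$ be an irreducible constituent of $(\chi_0)_N$, let $T=G_\theta$, and let $\chi_\theta\in\Irr(T)$ be the Clifford correspondent of $\chi_0$. Choose an inducing pair $(W,\mu)$ with $W\le T$ and $\mu^T=\chi_\theta^0$. After conjugating $\theta$, we may assume that $Q$ is a Hall $\pi'$-subgroup of $W$. By Mackey's formula, $(\mu_{W\cap N})^N$ is a multiple of $\theta^0$. Its degree is therefore divisible by $|N|_{\pi'}$, and so $W\cap N$ is a $\pi$-group. Thus $Q\cap N=1$, and $P$ is a Sylow $p$-subgroup of $W\cap K$.

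The semisimple module $M_K$ is a sum of modules induced from conjugates of $W\cap K$. Hence its simple summands have dimension divisible by $|K|_p/|P|$. As $K/N$ is a $p$-group, this dimension is $|K:K_\theta|\theta(1)$. Also $K_\theta>N$, since otherwise $\theta^K$ would have defect zero. We conclude that
\begin{equation}\label{eq:stab}
 1<|K_\theta:N|\le|P|.
\end{equation}

\smallskip
\emph{Step 2: the Brauer quotient.}
Let $A=\End_k(M)$, let $A(P)$ be the quotient of $A^P$ by the relative traces from proper subgroups of $P$, and set
\[
 \mathcal A=A(P)/J(A(P)).
\]
The group $N_G(P)/P$ acts on $\mathcal A$. Write $a\mapsto\bar a$ for the homomorphism $A^P\to\mathcal A$. Relative traces from proper subgroups have trace zero on $M$. Hence $\bar e\ne0$ for every idempotent $e\in A^P$ of rank prime to $p$.

For an irreducible constituent $\xi$ of $(\chi_0)_N$, let $b_\xi\in kN$ be its block idempotent, viewed also in $A$. Let $\Theta$ be the set of $P$-invariant $\xi$ with $\bar b_\xi\ne0$. Then $1=\sum_{\xi\in\Theta}\bar b_\xi$.

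Fix $\xi\in\Theta$. By \eqref{eq:stab}, $K_\xi=NP$. Write
\[
 b_\xi Ab_\xi=S_\xi\otimes\End_k(U_\xi),
\]
where $S_\xi=kNb_\xi$ is a matrix algebra and the second factor is its centralizer. Here $U_\xi$ is an irreducible projective representation of $G_\xi/N$. So the normal $p$-subgroup $NP/N$ acts trivially on $\End_k(U_\xi)$, and the corresponding corner of $A(P)$ is $S_\xi(P)\otimes\End_k(U_\xi)$.

The algebra $S_\xi$ is a direct summand of the permutation $P$-module $kN$, and $S_\xi(P)=kC\Br_P(b_\xi)\ne0$. A nonzero Brauer quotient of a matrix algebra with a $P$-stable basis is simple \cite[\S28]{Thevenaz}. Hence $\Br_P(b_\xi)$ is the block idempotent of a character $\xi^*\in\Irr(C)$ of $p$-defect zero, and
\begin{equation}\label{eq:corner}
 \bar b_\xi\mathcal A\bar b_\xi=S_\xi(P)\otimes\End_k(U_\xi).
\end{equation}
Distinct $\xi$ give distinct $\xi^*$, because the idempotents $\Br_P(b_\xi)$ are orthogonal.

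The defect groups of $b_\xi$, as a block of $K_\xi=NP$, meet $N$ trivially. Since $\Br_P(b_\xi)\neq0$, the group $P$ is one of them. Conjugacy of defect groups now shows that $N_G(P)$ is transitive on $\Theta$ and that $G_\xi=N\,N_{G_\xi}(P)$.

The module $b_\theta M$ affords $\mu^T$. Indeed, if $\gamma$ is the $\pi$-special lift of $\mu$, then $\gamma^T$ lies over $\theta$ by Lemma~\ref{lem:dz}(1) and induces $\chi_0$, so $\gamma^T=\chi_\theta$. Thus $(W,\mu)$ has a projection $e$ with $eb_\theta=b_\theta e=e$. Its rank is prime to $p$, so $\theta\in\Theta$. In particular,
\begin{equation}\label{eq:frattini}
 T/N\cong N_T(P)/C.
\end{equation}

\smallskip
\emph{Step 3: a local module.}
Let $M^*$ be the direct sum of the simple $\mathcal A$-modules, one of each type. Every automorphism of $\mathcal A$ is induced by an element of $\GL(M^*)$, which is unique up to $Z(\mathcal A)^\times$. Consider the group of pairs
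\[
 (gP,x)\in N_G(P)/P\times\GL(M^*)
\]
such that $g$ and $x$ act in the same way on $\mathcal A$. This group is locally finite. The pairs $(cP,\bar c)$ with $c\in C$ form a normal subgroup, which we identify with $C$.

Choose a finite subgroup $\Gamma\ge C$ that maps onto $N_G(P)/P$. The kernel $Y$ of this map is an abelian $p'$-group, so $\Gamma$ is $\pi$-separable. For $P\le H\le G$, let $H^*\le\Gamma$ be the preimage of $N_H(P)/P$.

The $k\Gamma$-module $M^*$ is the direct sum of the spaces $\bar b_\xi M^*$, which $\Gamma$ permutes transitively. By \eqref{eq:corner}, the space $\bar b_\theta M^*$ is the tensor product of $U_\theta$ with the reduction of $\theta^*$. Its stabilizer is $T^*$.

We claim that $\theta^*$ has defect zero. Let $f$ be the sum of the distinct $N$-conjugates of $e$. Since $W\cap N$ is a $p'$-group, every $P$-invariant coset of $W\cap N$ in $N$ meets $C$. Hence $\bar f$ is the sum of the $C$-conjugates of $\bar e$, indexed by the cosets of $W\cap C$. So $\bar fM^*$ is a nonzero $kC$-submodule of $\bar b_\theta M^*$ that is induced from the $\pi$-subgroup $W\cap C$. It follows that $\theta^*$ vanishes on the $p$-regular elements that are not $\pi$-elements. It vanishes on the $p$-singular elements too, and the claim follows.

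Next we show that the partial character $\varphi^*$ afforded by $M^*$ is irreducible. The module $b_\theta M$ affords an irreducible partial character. Hence so does its tensor factor $U_\theta$, regarded as a module for a finite central extension of $T/N$. This property depends only on the image of the group in $\operatorname{PGL}(U_\theta)$, and $T$ and $T^*$ have the same image by \eqref{eq:frattini}. Pass to a finite central extension of $T^*$ that acts linearly on both tensor factors of $\bar b_\theta M^*$, with $C$ acting trivially on $U_\theta$. Lemma~\ref{lem:dz}(2) shows that $\bar b_\theta M^*$ affords an irreducible partial character of $T^*$. As $T^*$ is the stabilizer of $(\theta^*)^0$ in $\Gamma$, the Clifford correspondence gives $\varphi^*\in\Ipi(\Gamma)$.

We also need the degree. From $\chi_\theta(1)=\theta(1)\dim U_\theta$ we obtain $(\dim U_\theta)_{\pi'}=|T:N|_{\pi'}/|Q|$. Together with \eqref{eq:frattini}, this gives
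\begin{equation}\label{eq:degree}
 \varphi^*(1)_{\pi'}=|N_G(P):N_T(P)|_{\pi'}\,|C|_{\pi'}\,\frac{|T:N|_{\pi'}}{|Q|}
 =|N_G(P):Q|_{\pi'}.
\end{equation}

\smallskip
\emph{Step 4: the induction.}
Let $e_i\in A$ be a projection for $(W_i,\mu_i)$. Then $\bar e_i\ne0$. The conjugates of $\bar e_i$ indexed by $W_i^*\backslash\Gamma$ are pairwise orthogonal. Their sum is a nonzero idempotent commuting with $\Gamma$, so it equals $1$, as $M^*$ is simple. Thus $\bar e_iM^*$ affords some $\mu_i^*\in\Ipi(W_i^*)$ that induces $\varphi^*$. By \eqref{eq:degree}, $\mu_i^*$ has $\pi$-degree. So $(W_i^*,\mu_i^*)$ is an inducing pair with projection $\bar e_i$.

For $i\ne j$, Lemma~\ref{lem:linked} gives $e_ie_j=0$, and so $\bar e_i\bar e_j=0$. By the same lemma, no two of the new pairs are linked.

The Hall $\pi'$-subgroup of $Y$ is normal in $\Gamma$ and lies in every $W_i^*$. Factoring it out affects neither the partial characters nor linking, so we may assume that $Y$ is a $\pi$-group. Let $R$ be a Hall $\pi'$-subgroup of $Q^*$. Then $R\cong Q/P$, and $R$ is a Hall $\pi'$-subgroup of each $W_i^*$. By the Frattini argument, $N_\Gamma(R)$ maps onto $N_G(Q)/P$, and $N_{W_i^*}(R)$ maps onto $N_{W_i}(Q)/P$. Both maps have kernel $N_Y(R)$. Hence
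\[
 |N_\Gamma(R):N_{W_i^*}(R)|=|N_G(Q):N_{W_i}(Q)|.
\]
Since $P>1$ by \eqref{eq:stab}, the inductive hypothesis applied to $\varphi^*$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:lewis}
Let $\pi$ be any set of primes, let $\varphi\in\Ipi(G)$ have vertex $Q$, and let $Q\le H\le G$. Then \eqref{eq:lewis} holds.
\end{corollary}

\begin{proof}
For $2\notin\pi$, this is \cite[Corollary~5.4]{JW}. Assume that $2\in\pi$. For each $\eta\in I_\varphi(H\mid Q)$, choose an inducing pair $(W,\mu)$ such that $W\le H$, $\mu^H=\eta$, and $Q$ is a Hall $\pi'$-subgroup of $W$. Form its conjugates under a right transversal of $N_W(Q)$ in $N_H(Q)$.

Two conjugates coming from the same $\eta$ have orthogonal projections, so they are not linked. If two of the pairs are linked, then their $\pi$-special lifts share a constituent on the intersection, by Lemma~\ref{lem:linked}. By Mackey's formula, they induce the same irreducible character of $H$, and so they come from the same $\eta$. Hence Theorem~\ref{thm:packing} applies to the whole family. Each $\eta$ contributes $1/|N_G(Q):N_H(Q)|$ to the sum.
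\end{proof}

\section{Lifts of partial characters}
The next lemma determines when the $\pi'$-special factor in a lift must be linear. For $2\in\pi$ it is due to Navarro \cite[Lemma~2.1]{Navarro11}, in the form given in \cite[Lemma~2.2]{CL}. Its conclusion describes a real phenomenon, as $\GL_2(3)$ shows for $\pi=\{3\}$.

We need two results on coprime action. By the classification of finite simple groups, a group of automorphisms of a nonabelian simple group $S$ whose order is prime to $|S|$ is cyclic. Flavell's theorem \cite{Flavell} states that if $\langle a\rangle$ has odd prime order and acts coprimely on $S$, and if $a$ fixes no nonzero vector in some faithful representation of $S\langle a\rangle$ in coprime characteristic, then $[S,a]$ is a $2$-group.

\begin{lemma}\label{lem:linear}
Let $\beta\in\Irr(W)$ be $\pi'$-special and nonlinear, and suppose that $\beta^0$ is irreducible. Then $|W|_{\pi'}/\beta(1)$ is even, and $\pi$ contains $3$ or $5$.
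\end{lemma}

\begin{proof}
No such $\beta$ exists when $2\in\pi$, by the result just cited. So assume that $2\notin\pi$, and use induction on $|W|$. We may suppose that $\beta$ is faithful, whence $O_\pi(W)=1$.

Suppose that $\beta=\psi^W$ with $\psi\in\Irr(H)$ and $H<W$. Since $2\in\pi'$, the character $\psi$ is $\pi'$-special \cite[Theorem~C]{Isaacs86}. It is nonlinear, because $((1_H)^W)^0$ is reducible. As $\psi^0$ is irreducible, induction applies. We may therefore suppose that $\beta$ is primitive. In particular, abelian normal subgroups of $W$ are central.

Let $N=O_{\pi'}(W)$, which is proper in $W$. A minimal normal subgroup of $W/N$ has odd order. So it has the form $NA/N$, where $A$ is an elementary abelian $r$-group with $r\in\pi$. Put $U=N_W(A)$. Then $W=NU$, and $\beta^0\in\Ipi(W/N)$, so $\beta_U$ is irreducible.

The generalized Fitting subgroup of $W$ lies in $N$ and contains its centralizer. Hence $A$ acts nontrivially on a subgroup $X$ that is either the layer of $W$ or $O_p(W)$ for some $p\in\pi'$. The restriction $\beta_X$ is a multiple of a faithful irreducible character. Let $E$ be a module affording that character.

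There is a unique extension of $E$ to $XA$ on which $A$ has determinant $1$. We call it the canonical extension. By uniqueness, its character is rational on $A$. Since $r$ is odd, rationality on $A$ also characterizes it, so canonical extensions are preserved by tensor products and tensor induction.

The group $U$ acts projectively on $E$, compatibly with its conjugation action on $XA$. The space $E$ is a tensor factor of the module affording $\beta_U$, so this action is irreducible. As $A$ acts nontrivially on $E$, it follows that
\begin{equation}\label{eq:nofix}
 C_E(A)=0.
\end{equation}

Suppose that $X$ is the layer. Then $E=\bigotimes_SE_S$, where $S$ runs over the components of $W$. If every $E_S$ had a nonzero vector fixed by $N_A(S)$, tensor induction would contradict \eqref{eq:nofix}. So for some $S$ there is no such vector. The group $C_A(S)$ acts trivially on $E_S$, and $N_A(S)/C_A(S)$ is cyclic, hence of order $r$. Flavell's theorem now makes $S=[S,N_A(S)]$ a $2$-group, which is absurd.

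Thus $X=O_p(W)$. Since abelian normal subgroups of $W$ are central, $V=X/Z(X)$ is abelian and $A$ centralizes $Z(X)$. Coprime action gives
\[
 V=V_0\times V_1\times\dots\times V_t,\qquad V_0=C_V(A),\qquad V_i=[C_V(A_i),A]\ne1\quad(i\ge1),
\]
for distinct subgroups $A_i$ of index $r$ in $A$. These factors are orthogonal for the commutator pairing. Accordingly $E=\bigotimes_iE_i$ with $(\dim E_i)^2=|V_i|$, and $U$ permutes the tensor factors. The group $A$ acts trivially on $E_0$, and $A_i$ acts trivially on $E_i$. By \eqref{eq:nofix}, we have $C_{E_i}(A)=0$ for some $i\ge1$.

Let $a\in A\setminus A_i$. The algebra $\End(E_i)$ has a basis indexed by $V_i$, which $a$ permutes up to scalars, fixing only the identity. So $a$ has trace $1$ on $\End(E_i)$, and therefore trace $\pm1$ on $E_i$. By rationality, the sign does not depend on $a$. Since $C_{E_i}(A)=0$, the sign is negative and $\dim E_i=r-1$. Thus $E_i$ is a sum of $r-1$ eigenlines, one for each nontrivial character of $A/A_i$.

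It follows that $p=2$ and $r=2^m+1$, where $|V_i|=2^{2m}$. In particular, $|N|$ is even. Since $\beta^0\in\Ipi(W/N)$, the degree $\beta(1)$ divides $|W:N|$. Hence $|W|_{\pi'}/\beta(1)$ is even.

The order of $2$ modulo $r$ is $2m$, so $V_i$ is an irreducible $\mathbb F_2A$-module. The stabilizer of $V_i$ in $U$ therefore acts on $A/A_i$ by maps $a\mapsto a^{2^j}$. Its orbits on the eigenlines of $E_i$ have length at most $2m$.

Suppose that $2m<r-1$, and let $\Delta$ be the $U$-orbit of one of these eigenlines. In each factor $E_j$ conjugate to $E_i$, the lines of $\Delta$ span a proper nonzero subspace. Tensoring these subspaces with the remaining factors gives a proper nonzero $U$-invariant subspace of $E$, a contradiction. Hence $2^m\le2m$, and $r\in\{3,5\}$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a finite $\pi$-separable group, and let $\varphi\in\Ipi(G)$ have vertex $Q$. If $|Q|$ is odd, or if $\pi$ contains neither $3$ nor $5$, then
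\[
 |L_\varphi|\le|Q:Q'|.
\]
In particular, this holds whenever $2\in\pi$.
\end{theorem}

\begin{proof}
Let $\chi\in L_\varphi$, and write $\chi=(\gamma\delta)^G$ with $\gamma\in\Irr(W)$ $\pi$-special and $\delta\in\Irr(W)$ $\pi'$-special. Then $\delta^0$ is irreducible, and
\[
 |W|_{\pi'}/\delta(1)=|G|_{\pi'}/\varphi(1)_{\pi'}=|Q|.
\]
By Lemma~\ref{lem:linear}, $\delta$ is linear in every such expression. Hence every lift of $\varphi$ has a linear Navarro vertex. If $2\notin\pi$, there are at most $|Q:Q'|$ such lifts by \cite[Theorem~A]{ZCJW}.

Assume that $2\in\pi$. For each $\chi$, fix one expression as above. Then $(W,\gamma^0)$ is an inducing pair, and we may arrange that $Q$ is a Hall $\pi'$-subgroup of $W$. For each $x$ in a right transversal of $N_W(Q)$ in $N_G(Q)$, form the pair $(W^x,(\gamma^x)^0)$. Give it the label $(\delta^x)_Q\in\Lin(Q)$ and the weight $1/|N_G(Q):N_W(Q)|$. The pairs attached to $\chi$ have total weight $1$. They have orthogonal projections, so no two of them are linked.

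Suppose that pairs attached to $\chi_1$ and $\chi_2$ are linked and have the same label. Write $(W_j,\gamma_j,\delta_j)$ for the conjugated data, and put $D=W_1\cap W_2$. The linear characters $\delta_1$ and $\delta_2$ have $\pi'$-order and agree on the Hall $\pi'$-subgroup $Q$ of $D$. So they agree on $D$. By Lemma~\ref{lem:linked}, $\gamma_1$ and $\gamma_2$ share a constituent on $D$. Hence so do $\gamma_1\delta_1$ and $\gamma_2\delta_2$, and Mackey's formula gives $\chi_1=\chi_2$.

Thus no two pairs with the same label are linked. By Theorem~\ref{thm:packing}, the pairs with a given label have total weight at most $1$. Summing over the labels gives $|L_\varphi|\le|\Lin(Q)|=|Q:Q'|$.
\end{proof}

\section{Lifts in arbitrary finite groups}
In this section, $G$ is any finite group, $\chi^0$ denotes restriction to the $p$-regular elements, and vertices are Green vertices. The upper bound is an application of Brauer's contribution numbers; see \cite[Chapter~3]{Navarro98}.

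\begin{theorem}\label{thm:general}
Let $\varphi\in\IBr_p(G)$ have vertex $Q$. Then
\[
 |L_\varphi|\le |G|_p/\varphi(1)_p\le|Q|.
\]
Moreover, $|L_\varphi|=|Q|$ if and only if the block of $\varphi$ is nilpotent with abelian defect groups.
\end{theorem}

\begin{proof}
The second inequality holds because $|G:Q|_p$ divides $\varphi(1)$. For the first, we may assume that there is some $\chi\in L_\varphi$. Extend $\varphi$ by zero to a class function $\tilde\varphi$, and put $m=[\tilde\varphi,\tilde\varphi]>0$. Every lift has inner product $m$ with $\tilde\varphi$. By Bessel's inequality, $|L_\varphi|m^2\le m$.

Since $|G|_p\tilde\varphi$ is a generalized character, $|G|_pm$ is an integer. Also
\[
 \frac{|G|m}{\varphi(1)}=\sum_K\omega_\chi(\hat K)\,\overline{\chi(x_K)}
\]
is an algebraic integer, where $K$ runs over the $p$-regular classes and $x_K\in K$. So $\varphi(1)_p$ divides $|G|_pm$. This gives $|L_\varphi|\le1/m\le|G|_p/\varphi(1)_p$.

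If $|L_\varphi|=|Q|$, then equality holds in Bessel's inequality. So every irreducible character outside $L_\varphi$ is orthogonal to the members of $L_\varphi$ on the $p$-regular elements. Hence $L_\varphi=\Irr(B)$, where $B$ is the block of $\varphi$ \cite[Theorem~3.19]{Navarro98}. All characters of $B$ then have the same degree, so $B$ is nilpotent with abelian defect groups \cite[Proposition~1 and Theorem~3]{OT}.

Conversely, such a block with defect group $D$ has $|D|$ irreducible characters, all lifting $\varphi$ \cite{BP}. Then $|D|=|L_\varphi|\le|Q|\le|D|$.
\end{proof}

For the examples, fix a prime $p$ and an integer $b\ge2$. By Dirichlet's theorem, there is a prime $q$ with $(q+1)_p=p^b$. Let $\tilde G=\operatorname{GU}_p(q)$, and let $T\cong(C_{q+1})^p$ be its diagonal torus. We refer to \cite{DM} for Deligne--Lusztig theory.

Let $\Lambda\cong\mathbb Z/p^b$ be the group of characters of $C_{q+1}$ of $p$-power order. Listing the elements of a $p$-element subset $I\subseteq\Lambda$ gives a character $\theta_I$ of $T$ in general position. The characters
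\[
 \chi_I=\pm R_T(\theta_I)\in\Irr(\tilde G)
\]
are distinct for distinct $I$. They all have the same restriction $\varphi=\pm R_T(1)^0$.

The proof of the next lemma follows the method of Dudas and Malle \cite{DuMa}. We include it because our prime divides the order of the Weyl group.

\begin{lemma}\label{lem:irreducible}
The Brauer character $\varphi$ is irreducible.
\end{lemma}

\begin{proof}
For $w$ in the Weyl group, let $P_w=\sum_\theta R_{T_w}(\theta)$, where $\theta$ runs over all characters of the finite torus $T_w$. This is a virtual projective character. We use the following theorem of Bonnaf\'e and Rouquier \cite[\S8]{BR}: if $\eta\in\IBr_p(\tilde G)$ and $w$ is minimal in the Bruhat order with $[P_w,\eta]\ne0$, then $[P_w,\eta]$ has sign $(-1)^{\ell(w)}$.

Our torus has type $w_0$, the longest element, and the twisted conjugacy class of $w_0$ is $\{w_0\}$. Hence, for $w\ne w_0$,
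\[
 0=[P_w,\chi_I]=\sum_\eta d_{\chi_I\eta}[P_w,\eta].
\]
We claim that $[P_w,\eta]=0$ for all $w\ne w_0$ and all irreducible constituents $\eta$ of $\varphi$. If this holds for all elements below $w$, then the nonzero terms of the displayed sum have the same sign, so there are none. The claim follows by induction on $\ell(w)$.

Let $\eta$ be a constituent of $\varphi$, and extend it by zero to $\tilde\eta$. The number $[R_{T_w}(\theta),\tilde\eta]$ depends only on $w$ and the $p'$-part of $\theta$. Since $\eta$ lies in a unipotent block, this number is zero unless that $p'$-part is trivial \cite{BM}. By the claim, it is then also zero unless $w=w_0$.

The Deligne--Lusztig characters span all class functions on $\tilde G$ \cite{LS}. So $\tilde\eta$ is determined up to a scalar, and $\varphi=d\eta$ for a single $\eta\in\IBr_p(\tilde G)$. The Gelfand--Graev character is projective and contains $\chi_I$ exactly once. Therefore $d=1$.
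\end{proof}

\begin{theorem}\label{thm:unitary}
With $p$, $b$ and $q$ as above, the group $G=\operatorname{PGU}_p(q)$ has an irreducible $p$-Brauer character $\varphi$ whose vertex $Q$ satisfies
\[
 |Q|=p^{b(p-1)},\qquad |Q:Q'|\le p^2,\qquad |L_\varphi|\ge\frac{|Q|}{2\,p!}.
\]
In particular, \eqref{eq:cossey} fails for all large $b$.
\end{theorem}

\begin{proof}
The center of $\tilde G$ acts trivially on the simple module affording $\varphi$, so $\varphi\in\IBr_p(G)$. For $1\le i\le p$, the $p$-part of $(-q)^i-1$ is $p^bi_p$. Thus $|\tilde G|_p=p^{bp+1}$, and $\varphi(1)_p=|\tilde G:T|_p=p$.

Let $I=\langle\zeta\rangle$ be the subgroup of $\Lambda$ of order $p$. Since $\zeta I=I$, multiplication by $\zeta\circ\det$ fixes $\chi_I$. So $\chi_I$ is induced from the kernel of $\zeta\circ\det$, whose image in $G$ is the subgroup $\operatorname{PSU}_p(q)$ of index $p$. Hence $\varphi$ is induced from a Brauer character of $\operatorname{PSU}_p(q)$ of $p'$-degree. It follows that $Q$ is a Sylow $p$-subgroup of $\operatorname{PSU}_p(q)$, and $|Q|=p^{b(p-1)}$.

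Let $B$ be the group of diagonal $p$-elements of determinant $1$. Let $c\in\operatorname{SU}_p(q)$ be a signed permutation matrix for a $p$-cycle, with $c^p$ central. We may take $Q$ to be the image of $B\langle c\rangle$. As a module for $\langle c\rangle$, the group $B$ is the augmentation ideal of $(\mathbb Z/p^b)[C_p]$. So $|B:[B,c]|=p$, and $|Q:Q'|\le p^2$.

The character $\chi_I$ is trivial on the center precisely when the elements of $I$ have product $1$. There are $p^{b(p-1)}=|Q|$ ordered $p$-tuples in $\Lambda$ with product $1$. The number of these with a repeated entry is at most $\binom p2p^{b(p-2)}$ if $p$ is odd, and is $2$ if $p=2$. In both cases it is at most $|Q|/2$. Dividing the number of remaining tuples by $p!$ gives the bound on $|L_\varphi|$.
\end{proof}

For example, $\mathbb Z/9$ has ten three-element subsets with sum zero. So $\operatorname{PGU}_3(8)$ has a $3$-Brauer character of degree $399$ with at least ten lifts, although $|Q:Q'|\le9$.

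\end{document}
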